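\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\st}{state}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\lcs}{lcs}

\begin{document}
\title{Worst case efficient multiple string matching\\ with binary search alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we revisit multiple string matching on packed texts. We are given $d$ patterns of total length $m$ over an alphabet of size $\sigma$, the shortest of which has length $y$. Belazzougui proved that, on a RAM with word length $w$, an index of $O(m\log m)$ bits can list the $occ$ occurrences of the patterns in any text of length $n$ in worst-case time $O(n(\frac{\log d+\log y+\log\log m}{y}+\frac{\log\sigma}{w})+occ)$. His proof relies on two-dimensional rectangle stabbing, y-fast tries, string B-trees and perfect hashing of strings. We give a short, self-contained proof which needs none of them. Our algorithm predicts how the text continues, checks the prediction a word at a time, and does a binary search where the text leaves the prediction. One telescoping sum bounds the cost of these searches.
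\end{abstract}

\section{Introduction}
In multiple string matching, a set of $d$ patterns of total length $m$ is known in advance, and a query asks for all their occurrences in a text of length $n$. The Aho-Corasick automaton~\cite{AC75} (AC for short) takes $O(m\log m)$ bits and answers in time $O(n+occ)$, where $occ$ is the size of the output. When the shortest pattern length $y$ is large, algorithms that skip parts of the text, such as that of Crochemore et al.~\cite{CCGLPR99}, are much faster on average, though not in the worst case.

A word of $w$ bits holds about $w/\log\sigma$ characters, so on a packed text one can also hope for a worst-case speedup. Fredriksson~\cite{F02} and, for one pattern, Bille~\cite{B09} obtained speedups by tabulation. Ben-Kiki et al.~\cite{BBBGGW14} later reached the optimal time for one pattern with specialized instructions. For many patterns and no tabulation, the main theorem of Belazzougui~\cite{B10} gives the bound quoted in the abstract. We know of no proof of it other than the original one.

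That proof reads the text in blocks of $y$ characters. It finds the next AC state with a perfect hash function on strings, a y-fast trie~\cite{W83} and a string B-tree~\cite{FG99}. It finds the occurrences that end in a block with a second string B-tree and Chazelle's linear space structure for rectangle stabbing~\cite{C86}. Rectangles also appear in the work of Kempa and Kociumaka~\cite{KK25} on the offline version of the problem.

We prove the same theorem, for the same range of parameters, with arrays and binary search. The only result that we use without proof is that the most significant set bit of a word can be found in constant time. The simplification comes from two observations:
\begin{enumerate}
\item While the AC state is long, the text is made of pieces of the patterns, and there are at most $m$ pieces of each length. Such a text can be predicted with $O(\log m)$ mistakes per $y$ characters. Along a correct prediction, one pointer per state leads to the next occurrence. This removes the rectangles.
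\item It suffices to prove the bound with $\log m$ in place of $\log d+\log y+\log\log m$. The sharper form follows by splitting the patterns into two groups. This removes the need for a fast predecessor structure.
\end{enumerate}

The closest technique that we know is that of Shibata, Ishihata and Inenaga~\cite{SII24}. They test membership in an \emph{acyclic} automaton by comparing the query with packed heavy paths, and they leave these paths through biased search trees whose costs telescope. The AC automaton poses two further problems: it has cycles, and its transitions are too many to be stored. Lemmas~\ref{lem:weights} and~\ref{lem:trans} deal with them.

Several other ideas are borrowed. Sorting the states by their reversals, so that a transition is constant on intervals of states, comes from~\cite{B10a,B10}. Jumping ahead when the state is short comes from~\cite{CCGLPR99}. Our weights are a variant of those of Shannon for constrained channels~\cite{S48}, and predicting by majority is the halving rule of online learning~\cite{L88}. Our buckets are in the style of Elias~\cite{E74}. Grouping patterns by length is common, see for example~\cite{CFPSS15}.

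\section{Outline of the results}
\subsection{Problem definition, notation and preliminaries}
The patterns form a set $S$ of nonempty strings over an alphabet of size $\sigma\geq2$. The text $T$ is stored contiguously with $\lceil\log\sigma\rceil$ bits per character. As in~\cite{B10}, the machine is a unit-cost RAM with multiplication and division, and $w=\Omega(\log(n+m+\sigma))$ may be arbitrarily large. Space is counted in bits, apart from $O(1)$ working words. A \emph{field} is an integer of $O(\log(m+\sigma))$ bits, and arrays of fields are packed. Logarithms are in base $2$. Inside $O(\cdot)$ they are taken to be at least $1$, and total query times omit an additive constant.

We write $z[i,j)$ for the characters $i,\dots,j-1$ of $z$, counting from $0$. An occurrence \emph{ends at $i$} if it is a suffix of $T[0,i)$. The lengths of the longest common prefix and suffix of two strings are denoted by $\lcp$ and $\lcs$. Strings are always sorted in \emph{suffix-lexicographic order}, that is, by the lexicographic order of their reversals. The strings with a given suffix form an interval of this order.

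A \emph{state} is a prefix of a pattern, possibly empty, so there are at most $m+1$ states. Let $\st(z)$ be the longest suffix of $z$ that is a state. The \emph{state at position $i$} is $\st(T[0,i))$. A pattern is a suffix of $z$ if and only if it is a suffix of $\st(z)$. Moreover
\begin{equation}\label{eq:ac}
\st(zu)=\st(\st(z)\,u),\qquad\text{so that}\qquad|\st(zu)|\leq|\st(z)|+|u|.
\end{equation}
Indeed, a state that is a suffix of $zu$ and is longer than $u$ has the form $pu$, where $p$ is a state and a suffix of $z$, hence a suffix of $\st(z)$.

\subsection{Results}
Our goal is the following theorem, which is Theorem~1 of~\cite{B10}.
\begin{theorem}[Belazzougui]\label{thm:main}
Let $S$ consist of $d$ patterns of total length $m\geq\sigma$ and minimum length $y$. There is a data structure of $O(m\log m)$ bits that lists the $occ$ occurrences of the patterns in any text of length $n$ in worst-case time
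\[O\Big(n\Big(\frac{\log d+\log y+\log\log m}{y}+\frac{\log\sigma}{w}\Big)+occ\Big).\]
\end{theorem}
We derive it in Section~\ref{sec:cons} from a coarser bound.
\begin{theorem}\label{thm:core}
For patterns of total length $m$, each of length at least $y$, there is a data structure of $O(m)$ fields with worst-case query time $O(n(\frac{\log m}{y}+\frac{\log\sigma}{w})+occ)$.
\end{theorem}
The derivation also gives a small improvement.
\begin{corollary}\label{cor:iter}
For every fixed $r\geq2$, Theorem~\ref{thm:main} holds with the $r$ times iterated logarithm $\log^{(r)}m$ in place of $\log\log m$.
\end{corollary}

\section{Components}
The three tools of this section are classical. We store the concatenation of the patterns in a packed array, and represent a factor of a pattern by its position and its length.

\subsection{Bit parallel string processing}
\begin{lemma}\label{lem:lcp}
Given packed strings $u,v$ and a bound $a$, the number $k=\min(a,\lcp(u,v))$ can be computed in time $O(1+k\frac{\log\sigma}{w})$. The same holds for $\lcs$.
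\end{lemma}
\begin{proof}
Take the exclusive or of the two strings, $w$ bits at a time, until the result is nonzero, the bound is reached or a string ends. The first mismatch is given by the most or the least significant set bit of the nonzero word $e$. The former can be found in constant time~\cite{FW93}, and the latter is the most significant set bit of $e\oplus(e-1)$.
\end{proof}

\subsection{Binary search components}
\begin{lemma}[see~\cite{M75}]\label{lem:bst}
Keys with positive weights of sum at most $1$ can be put in a binary search tree in which a key of weight $\rho$ has depth at most $\log(1/\rho)$.
\end{lemma}
\begin{proof}
Put a weighted median at the root, so that each side has at most half of the weight, and recurse. A subtree at depth $k$ has weight at most $2^{-k}$.
\end{proof}

The next lemma is the search of Manber and Myers~\cite{MM93}, run on interval endpoints as in~\cite{LSV99}.
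\begin{lemma}\label{lem:scratch}
With $O(m)$ fields we can compute $\st(z)$ for any packed string $z$ in time $O(\log m+|z|\frac{\log\sigma}{w})$.
\end{lemma}
\begin{proof}
Let $\#$ be a new character, larger than all others and represented by a flag. A state $x$ is a suffix of $z$ if and only if $x\leq z<\#x$. Sort all the strings $x$ and $\#x$ into a list $L_0<\dots<L_N$, in which $L_0$ is empty and $L_N=\#$. The index $l$ with $L_l\leq z<L_{l+1}$ determines $\st(z)$, and we store this answer for each $l$.

We find the index by binary search. We maintain $L_l\leq z<L_r$ together with $\alpha=\lcs(z,L_l)$ and $\beta=\lcs(z,L_r)$, which are initially $0$. Each index $t$ is the midpoint of at most one search interval $(l,r)$, so we can store $\lcs(L_t,L_l)$ and $\lcs(L_t,L_r)$ with it. Suppose that $\alpha\geq\beta$, the other case being symmetric, and let $\gamma=\lcs(L_t,L_l)$.
\begin{itemize}
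\item If $\gamma<\alpha$, then $z$ and $L_l$ share their last $\gamma+1$ characters. Hence $\lcs(z,L_t)=\gamma$, and $z$ is on the same side of $L_t$ as $L_l$.
\item Otherwise $z$ and $L_t$ share their last $\alpha$ characters, and we continue comparing them from there by Lemma~\ref{lem:lcp}.
\end{itemize}
In both cases $\max(\alpha,\beta)$ grows by the number of characters matched in the step. So the $O(\log m)$ steps match at most $|z|$ characters in all.
\end{proof}

\section{Multiple string matching by prediction}
\subsection{Overview}
We now prove Theorem~\ref{thm:core}. Let $b=\lceil y/3\rceil$, so that $3b-2\leq y\leq3b$ and $b\leq m$. A state is \emph{long} if it has at least $2b-1$ characters, and \emph{short} otherwise. A state that ends with a pattern is long. The \emph{context} of a long state is its suffix of length $b-1$. By comparing lengths we get, for a long state $x$ with context $q$:
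\begin{equation}\label{eq:long}
\text{if $|u|\leq b$ and $\st(xu)$ is long, then $\st(xu)$ ends with $qu$.}
\end{equation}

From a short state no pattern can be completed soon, so we jump $b$ characters ahead and recompute the state by Lemma~\ref{lem:scratch}. From a long state we follow a prediction that depends only on the context. We stop when an occurrence ends or when the text leaves the prediction.

\subsection{Predicting the text}
Call a string \emph{admissible} if each of its factors of length $b$ is a factor of some pattern. Fix $\lambda>1$ with $4m^2\leq\lambda^b\leq8m^2$. For a string $q$ of length $b-1$ let
\[U(q)=\sum_{v\,:\;qv\text{ admissible}}\lambda^{-|v|},\]
and let $\pi_q(u)$ be the fraction of this sum that comes from the strings $v$ with prefix $u$. Thus $\pi_q(u)$ is the probability that a random admissible continuation of $q$ begins with $u$.

\begin{lemma}\label{lem:weights}
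For every string $q$ of length $b-1$:
\begin{enumerate}
\item[(i)] $1\leq U(q)\leq2m^2$.
\item[(ii)] If $qu$ is admissible and $q'$ is its suffix of length $b-1$, then $\pi_q(u)=\lambda^{-|u|}\,U(q')/U(q)$. If $qu$ is not admissible, then $\pi_q(u)=0$.
\item[(iii)] The strings $u$ with $\pi_q(u)>1/2$ are the prefixes of a single string $h_q$. This string is shorter than $b$ and is a factor of a pattern.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The empty string contributes $1$. Fix a length $k$ with $jb\leq k<(j+1)b$, and cut the strings $v$ of length $k$ at fixed places into at most $j+1$ nonempty pieces of length at most $b$. Each piece is a suffix of a factor of length $b$ of $qv$, so it has at most $m$ possible values when $qv$ is admissible. Therefore
\[U(q)\leq\sum_{j\geq0}b\,m^{j+1}(4m^2)^{-j}\leq2bm\leq2m^2.\]

(ii) Every factor of length $b$ of $quv$ lies in $qu$ or in $q'v$. So $quv$ is admissible if and only if both $qu$ and $q'v$ are.

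(iii) These strings include the empty string and are closed under taking prefixes. Two events of probability above $1/2$ intersect, so of any two such strings one is a prefix of the other. If $|u|\geq b$, then (i) and (ii) give $\pi_q(u)\leq2m^2/\lambda^b\leq1/2$. Finally, if $h_q$ is not empty, it is a suffix of the last $b$ characters of the admissible string $qh_q$.
\end{proof}

We call $h_q$ the \emph{prediction} for $q$. An \emph{exit} of $q$ is a string that is not a prefix of $h_q$, but becomes one when its last character is deleted. Given $q$, an exit is identified by its length and its last character. Exits have length at most $b$, and none is a prefix of another. Hence
\begin{equation}\label{eq:exits}
\pi_q(u)\leq\frac12\ \text{ for each exit $u$ of $q$},\qquad\sum_{u\text{ exit of }q}\pi_q(u)\leq1.
\end{equation}

\subsection{Simulating transitions}
Let $I_q$ be the sorted list of the long states with context $q$. Then $\sum_q|I_q|\leq m$. Each context $q$ has a record that holds $h_q$. Each long state stores a pointer to the record of its context $q$, and its own rank in $I_q$.

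\begin{lemma}\label{lem:trans}
With $O(m)$ fields we can do the following. Given a long state $x$ with context $q$ and an exit $u$ of $q$, we decide whether $\st(xu)$ is long, and return it if it is. The time is $O(\log(1/\pi_q(u)))$ if it is long, and $O(\log m)$ in every case.
\end{lemma}
\begin{proof}
Call $(p,u)$ a \emph{link} of the context $q$ if $p$ ends with $q$, $u$ is an exit of $q$, and $pu$ is a long state. There are at most $m$ links in all. To see this, choose for each link a pattern with prefix $pu$. The position $|p|$ in this pattern determines $p$, hence $q$, and hence $u$, because at most one exit of $q$ starts at that position.

By~\eqref{eq:long}, the answer to a query is $pu$ for the longest suffix $p$ of $x$ such that $(p,u)$ is a link of $q$. If there is no such suffix, then $\st(xu)$ is short.

Fix $q$ and an exit $u$ that appears in $k\geq1$ links of $q$. For each of these links $(p,u)$, the states of $I_q$ that end with $p$ form an interval. So at most $2k$ cuts divide $I_q$ into \emph{segments} on which the answer is constant. We also cut $I_q$ after every
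\[g=\lceil1/\pi_q(u)\rceil\]
states, forming \emph{buckets}. Since $qu$ is a factor of a pattern, Lemma~\ref{lem:weights} gives $1/\pi_q(u)\leq2m^2\lambda^b\leq16m^4$, so $g$ fits in a field. Each bucket now consists of at most $g$ segments, and we store their first ranks and their answers in a sorted array. The total number of segments for $q$ and $u$ is at most
\[2k+\lceil|I_q|/g\rceil\leq3k+|I_q|\,\pi_q(u).\]
By~\eqref{eq:exits}, the sum over all $q$ and $u$ is at most $3m+m$.

Finally, the record of $q$ keeps the exits that appear in its links in a tree given by Lemma~\ref{lem:bst}. The key of $u$ is its length and last character, and its weight is $\pi_q(u)$. Its node holds $g$ and the address of an array of pointers to its buckets. The total space is $O(m)$ fields.

A query looks for $u$ in this tree, which has height $O(\log m)$. If $u$ is absent, then $\st(xu)$ is short. Otherwise we find $u$ at depth at most $\log(1/\pi_q(u))$, divide the rank of $x$ by $g$ to get its bucket, and do a binary search among at most $g$ segments.
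\end{proof}

\subsection{Identifying matching occurrences}
As in~\cite{AC75}, each long state points to the longest pattern that is a suffix of it, and each pattern points to the longest pattern that is a proper suffix of it, when these exist. The pointers list the patterns that are suffixes of a state in constant time each.

For a long state $x$ with context $q$, let $a_x$ be the least $a$ with $1\leq a\leq|h_q|$ such that $x\,h_q[0,a)$ ends with a pattern. We store $a_x$ and $\nxt(x)=\st(x\,h_q[0,a_x))$. If there is no such $a$, we set $a_x=b$, which exceeds $|h_q|$.

The query algorithm keeps a position $i$ and the state at $i$. Of a short state it remembers only that it is short. It starts with $i=0$ and a short state, and repeats the following \emph{round}:
\begin{enumerate}
\item If the state is short, stop if $i+b>n$. Otherwise \emph{jump}: add $b$ to $i$, and find the new state by applying Lemma~\ref{lem:scratch} to $T[\max(0,i-3b),i)$.
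\item If instead the state is a long state $x$ with context $q$, compute $j=\min(a_x,\lcp(h_q,T[i,n)))$ by Lemma~\ref{lem:lcp}. There are three cases:
\begin{enumerate}
\item If $j=a_x$, move to $\nxt(x)$ and add $j$ to $i$.
\item If $j<a_x$ and $i+j=n$, stop.
\item Otherwise $u=T[i,i+j+1)$ is an exit of $q$. Move to $\st(xu)$ by Lemma~\ref{lem:trans} and add $j+1$ to $i$.
\end{enumerate}
\item If the new state is long, report the patterns that are suffixes of it as occurrences ending at $i$.
\end{enumerate}

\subsection{Analysis}
\paragraph{Correctness}
Every round stops or increases $i$. We check that it computes the right state and that no occurrence ends at a position which it skips.

Suppose that the state at $i$ is short. By~\eqref{eq:ac}, the state at $i+k$ has length at most $2b-2+k$. For $k<b$ this is less than $y$, so no occurrence ends there. For $k=b$ it is less than $3b$, so the jump finds the right state.

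Suppose that the state $x$ at $i$ is long. By~\eqref{eq:ac}, the state at $i+k$ is $\st(x\,h_q[0,k))$ for $1\leq k\leq j$. By the choice of $a_x$, no occurrence ends there unless $k=a_x$. The new states in cases (a) and (c) are right, again by~\eqref{eq:ac}.

\paragraph{Space usage}
We store the patterns, $O(1)$ fields for each state, context and pattern, and the structures of Lemmas~\ref{lem:scratch} and~\ref{lem:trans}. This makes $O(m)$ fields. The numbers $U(q)$ and $\pi_q(u)$ are not stored.

\paragraph{Running time}
Reporting takes $O(occ)$ time plus $O(1)$ per round. There are at most $n/b$ jumps. Call a maximal sequence of consecutive rounds that execute step~2 a \emph{phase}. Each phase follows a jump, so there are at most $n/b$ phases. Steps 1 and~2 never take more than $O(\log m+b\frac{\log\sigma}{w})$ time. Hence the jumps and the last rounds of the phases together take time
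\begin{equation}\label{eq:total}
O\Big(n\Big(\frac{\log m}{b}+\frac{\log\sigma}{w}\Big)\Big).
\end{equation}

Every other round of a phase advances over a string $u$ with $|u|\leq b$, from a long state with context $q$ to a long state with context $q'$. By~\eqref{eq:long}, $qu$ is admissible, so Lemma~\ref{lem:weights} gives
\[c:=\log\frac1{\pi_q(u)}=|u|\log\lambda+\log U(q)-\log U(q'),\]
and $c\geq0$. The round spends $O(1+|u|\frac{\log\sigma}{w})$ time computing $j$. In case (a) it reports an occurrence, which pays for the constant term. In case (c) we have $c\geq1$ by~\eqref{eq:exits}, so the constant term and the transition together take $O(c)$ time.

Within a phase the values of $c$ telescope. If the phase advances by $t$ characters, their sum is at most $t\log\lambda+\log(2m^2)$. Their sum over all phases is therefore at most
\[n\log\lambda+\frac nb\log(2m^2)\leq\frac nb\log(16m^4).\]
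So the whole query takes the time~\eqref{eq:total} plus $O(occ)$. Since $b\geq y/3$, this proves Theorem~\ref{thm:core}.\qed

\paragraph{Construction}
Theorem~\ref{thm:main} does not bound the preprocessing time, but the structure can be built deterministically in polynomial time. Only the sums $U(q)$ need comment. The range allowed for $\lambda$ has length at least $2^{1/b}-1>1/(2b)$, so we may take $\lambda$ to be a multiple of $1/(2b)$. For factors $q,q'$ of length $b-1$ of the patterns, let $M_{q,q'}$ count the distinct factors of length $b$ that begin with $q$ and end with $q'$. Then $U=\sum_{k\geq0}(M/\lambda)^k\mathbf{1}=(\mathrm{Id}-M/\lambda)^{-1}\mathbf{1}$, so it suffices to solve a rational linear system with at most $m$ unknowns.

\subsection{Consequences}\label{sec:cons}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu=\lceil\log m\rceil$. Let $S_1$ be the set of patterns shorter than $y\mu$, and let $S_2$ contain the others. Apply Theorem~\ref{thm:core} to each nonempty group, and scan the text once for each. Since $\sigma\leq m$, the space is $O(m\log m)$ bits.

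The total length $m_1$ of $S_1$ is at most $dy\mu$, so
\[\frac{\log m_1}{y}=O\Big(\frac{\log d+\log y+\log\log m}{y}\Big).\]
The patterns of $S_2$ have length at least $y\mu$, so the corresponding term for $S_2$ is at most $\frac{\log m}{y\mu}\leq\frac1y$. Adding the two query times gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iter}]
The case $r=2$ is Theorem~\ref{thm:main}. To pass from $r$ to $r+1$, repeat the proof above, but index $S_1$ with the structure for $r$, which takes $O(m_1)$ fields. It remains to note that $\log^{(r)}(dy\mu)=O(\log d+\log y+\log^{(r+1)}m)$.
\end{proof}

\section{Conclusion}
We have shown that the main theorem of~\cite{B10} follows from binary search and from the fact that the patterns have at most $m$ factors of each length. We have not revisited the results of that paper on tabulation or on a single pattern. Our proof leaves two questions:
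\begin{itemize}
\item We made no effort to speed up the preprocessing. Can adequate weights, and with them the whole structure, be computed in time close to linear in $m$?
\item Each group of patterns costs one more scan of the text. Can a single scan, with contexts of varying length, remove the remaining dependence on $m$ from Corollary~\ref{cor:iter}?
\end{itemize}

\end{document}
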